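\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\title{Critical two-point functions for spread-out\\
high-dimensional models via a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hara, van der Hofstad and Slade proved that the critical two-point function is
asymptotic to a multiple of $|x|^{2-d}$, with an error estimate uniform in the
range $L$, for sufficiently spread-out self-avoiding walk ($d>4$), percolation
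($d>6$), and lattice trees and lattice animals ($d>8$). We give a short proof of
their theorem, which includes the derivation of the lace expansion and the
diagrammatic estimates. The analytic part is a single local limit theorem for a
signed kernel, proved with the Leibniz rule for convolutions. It both closes the
bootstrap and yields the asymptotic formula, and no random walk Green function is
needed. The resulting error estimate is slightly sharper than the original one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Critical two-point functions}

The two-point function of a critical lattice model on $\Zd$ is expected to decay
like $|x|^{-(d-2+\eta)}$, with $\eta=0$ once $d$ exceeds the upper critical
dimension $d_c$. Here $d_c$ is $4$ for self-avoiding walk, $6$ for percolation, and
$8$ for lattice trees and lattice animals. Hara, van der Hofstad and Slade
\cite{HHS03} confirmed this for all $d>d_c$, for models whose bonds have a large
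finite range $L$. They started from the lace expansions of
\cite{BS85,HS90a,HS90b}, bounded the expansion coefficients pointwise, and compared
the two-point function with the Green function of a spread-out random walk. Our aim
is a simpler proof of the full theorem.

The analytic part of \cite{HHS03} has been reconsidered several times. Hara
\cite{Hara08} proved a general Gaussian lemma for signed kernels, with a weaker
error term, and announced an improvement of that term. For spread-out models his
method requires $d\ge11$ for percolation and $d\ge27$ for trees and animals. Short
arguments for weakly self-avoiding walk were found by Bolthausen, van der Hofstad
and Kozma \cite{BHK18} and by Slade \cite{Slad22}.

The simplest previous route to the theorem that we know is that of Liu and Slade
\cite{LSa,LSb}. They too compare with the spread-out Green function, which they
compare in turn with the nearest-neighbour Green function, whose asymptotics are
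quoted. The differences are controlled by $L^p$ bounds on at least $d-2$ weak
derivatives of Fourier transforms, and fractional derivatives are added to obtain
the error term. The expansion and the diagrammatic estimates are taken from earlier
work.

There are now also methods that avoid the lace expansion. Those of
\cite{DP24,DMPS26} give bounds on the two-point function, but not an asymptotic
formula. For percolation, a criterion for the asymptotic formula is obtained by
renormalisation in \cite{Blan26}. We do not rely on any of the results just
described.

\subsection{Main results}
\label{sec-results}

The setting is that of \cite{HHS03}. A function is called \emph{symmetric} if it is
invariant under permutations and sign changes of the coordinates.

\begin{defn}
\label{def-D}
Fix a bounded, piecewise continuous, symmetric function $h:\Rd\to[0,\infty)$ that
vanishes outside $[-1,1]^d$ and has integral $1$. For large $L$ and $x\in\Zd$, put
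\[
 D(x)=\frac{h(x/L)}{\sum_{y\in\Zd}h(y/L)},\qquad \sigma^2=\sum_{x}|x|^2D(x).
\]
\end{defn}

Constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, never depend on $L$,
$p$ or $x$. They may depend on $d$, $h$, the model, and the exponent $\theta$ defined
below. Riemann sums show that $D\le CL^{-d}$ and $\sigma\asymp L$.

A \emph{bond} is a pair $\{x,y\}$ of distinct sites with $D(y-x)>0$. An
\emph{animal} is a finite connected graph made of sites and bonds, and a \emph{tree}
is an animal without cycles. All paths are self-avoiding. A single site counts as a
path, a tree and an animal. Let $\Ccal(v,x)$ be the set of paths from $v$ to $x$ for
self-avoiding walk, the set of trees containing $v$ and $x$ for lattice trees, and
the set of animals containing $v$ and $x$ for lattice animals and for percolation.
For the first three models, the \emph{weight} of $T$ is
$W(T)=\prod_{\{x,y\}\in T}pD(y-x)$, and the \emph{two-point function} is
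\begin{equation}
\label{Udef}
 U_p(x)=\sum_{T\in\Ccal(0,x)}W(T).
\end{equation}
In percolation, bonds $\{x,y\}$ are occupied independently with probability
$pD(y-x)$, and $U_p(x)$ is the probability that an occupied path joins $0$ to $x$.

Let $\chi(p)=\sum_xU_p(x)$ and $p_c=\sup\{p:\chi(p)<\infty\}\in(0,\infty)$. We use
the following classical facts, which have nothing to do with high dimensions; see
\cite{MS93} for self-avoiding walk, \cite{AN84,Grim99} for percolation, and
\cite{BFG86,HS90b} for trees and animals.
\begin{itemize}
\item[(F1)] $U_p(x)$ is nondecreasing and continuous in $p\in[0,p_c)$, and tends to
$U_{p_c}(x)\in[0,\infty]$ as $p\uparrow p_c$.
\item[(F2)] For each $p<p_c$, $U_p(x)$ decays exponentially in $|x|$.
\item[(F3)] $\chi(p)\to\infty$ as $p\uparrow p_c$.
\end{itemize}
The only other results we quote are the BK inequality and Menger's theorem.

Let $a_d=d\,\Gamma(\frac d2-1)/(2\pi^{d/2})$ and
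\begin{equation}
 \epsilon=\begin{cases}
 2(d-4)&\text{(self-avoiding walk)}\\
 d-6&\text{(percolation)}\\
 d-8&\text{(lattice trees and animals).}
 \end{cases}
\end{equation}
Throughout the paper $d>d_c$, so $\epsilon>0$. If $\epsilon\ne2$ we set
$\theta=\epsilon\wedge2$, and if $\epsilon=2$ we fix an arbitrary $\theta\in(0,2)$.

\begin{theorem}
\label{thm-main}
For each of the four models with $d>d_c$, there is an $L_0$ such that for every
$L\ge L_0$ there is a constant $A=U_{p_c}(0)[1+O(L^{-2})]$ with
\begin{equation}
\label{main}
 U_{p_c}(x)=\frac{a_dA}{\sigma^2|x|^{d-2}}
 \Big[1+O\Big(\frac{L^\theta}{|x|^\theta}\Big)\Big]\qquad\text{for all }x\ne0.
\end{equation}
Moreover, $1\le U_{p_c}(0)\le C$ and $p_cU_{p_c}(0)=1+O(L^{-2})$.
\end{theorem}

This contains \cite[Theorem~1.2]{HHS03}. There, with $\epsilon_2=\epsilon\wedge2$
and any $\alpha>0$, the relative error is
$O(L^{\epsilon_2+\alpha}|x|^{\alpha-\epsilon_2})+O(L^2|x|^{\alpha-2})$, and the
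error in $A$ is $O(L^{-2+\alpha})$. When $\epsilon=2$ this follows by taking
$\theta\ge2-\alpha$. When $\epsilon\neq2$ we obtain it with $\alpha=0$, as the
authors of \cite{HHS03} expected.

The factor $U_{p_c}(0)$ in $A$ equals $1$ for self-avoiding walk and percolation. For
trees and animals it is missing from the statement in the November 2000 version of
\cite{HHS03}, whose proof concerns the normalised function
$U_{p_c}(x)/U_{p_c}(0)$. The factor cannot be dropped for these two models, because
$U_{p_c}(0)\ge1+p_c(1-D(0))$ and $p_cU_{p_c}(0)\to1$ keep $U_{p_c}(0)$ away from $1$.

\subsection{Overview of the proof}

The proof rests on three propositions. We write $f*g$ for convolution on $\Zd$,
$\delta$ for the indicator of the origin, and $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ for
$k\in[-\pi,\pi]^d$. Decay is measured by
\[
 \br x=1+|x|,\qquad g(x)=\br x^{2-d},\qquad
 \omega_{R,a}(x)=R^{-d}\br{x/R}^{-a}\quad(R\ge1).
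\]
For $a>d$, the sum of $\omega_{R,a}$ over $\Zd$ is bounded uniformly in $R$. For a
function $\Phi$ on $\Rd$, let $\Phi_R(x)=R^{-d}\Phi(x/R)$.

The first proposition is elementary, and is proved in Section~\ref{sec-conv}.

\begin{prop}
\label{prop-conv}
The following bounds hold uniformly in $1\le r\le R$.
\begin{itemize}
\item[(i)] If $a>d$ and $0\le b\le a$, then
$\omega_{r,a}*\omega_{R,b}\le C_a\,\omega_{R,b}$.
\item[(ii)] If $a\ge d+\epsilon$, if $f$ is even with $|f|\le\omega_{r,a}$, and if
$\Phi$ is a Schwartz function, then
$|f*\Phi_R-\hat f(0)\Phi_R|\le C_{a,\Phi}\,(r/R)^\theta\omega_{R,a}$ on $\Zd$.
\item[(iii)] $(g*g)(x)\le C\br x^{4-d}$.
\end{itemize}
\end{prop}

The second proposition contains everything that depends on the model, and is proved
in Sections~\ref{sec-le}--\ref{sec-diag}. For $p<p_c$, let $q=pD/(1-pD)$ for
percolation and $q=pD$ for the other models, and define
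\[
 H_p=q*U_p .
\]

\begin{prop}
\label{prop-lace}
For every $K>0$ there are $C_K$ and $L_K$ with the following property. If
$L\ge L_K$, $0<p<p_c$ and $H_p\le K\omega_{L,d-2}$, then
\begin{equation}
\label{Ubd}
 U_p(0)\le C_K,\qquad U_p(x)\le C_KL^{-2}g(x)\quad(x\ne0),
\end{equation}
and there is a symmetric function $\psi$ such that
\begin{equation}
\label{lace}
 U_p=\psi+\psi*H_p,\qquad
 |\psi-U_p(0)\delta|\le C_KL^{-2}\,\omega_{1,d+2+\epsilon}.
\end{equation}
\end{prop}

The third proposition is a local limit theorem for a kernel that may take negative
values. It is proved in Section~\ref{sec-llt}.

\begin{prop}
\label{prop-llt}
Let $J:\Zd\to\mathbb R$ be symmetric, with $\sum_xJ(x)=1$ and
$\sum_xx_1^2J(x)=\ell^2$, where $\ell\ge1$. Suppose that, for some $C_0>0$ and
$c_0\in(0,\frac12]$,
\begin{equation}
\label{Jhyp}
 |J|\le C_0\,\omega_{\ell,d+2+\epsilon},\qquad
 |\hat J(k)|\le1-c_0(\ell^2|k|^2\wedge1)\quad(k\in[-\pi,\pi]^d).
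\end{equation}
Let $\varphi_t(x)=(2\pi\ell^2t)^{-d/2}e^{-|x|^2/(2\ell^2t)}$. Then, with $C$
depending only on $d,\epsilon,\theta,C_0,c_0$,
\begin{equation}
\label{llt}
 |J^{*n}(x)-\varphi_n(x)|\le Cn^{-\theta/2}\,\omega_{\ell\sqrt n,\,d+1}(x)
 \qquad(n\ge1,\ x\in\Zd).
\end{equation}
\end{prop}

Convolving \eqref{lace} with $q$ gives $H_p=\sum_{n\ge1}\mu^nJ^{*n}$, where
$\mu<1$ and $J$ is close to $D$. We sum \eqref{llt} over $n$ twice. The first time
gives $H_p\le K_0\,\omega_{L,d-2}$ with $K_0$ independent of $K$, which closes a
bootstrap started at $p=0$. The second time gives \eqref{main}. Since $J^{*n}$ is
compared directly with a Gaussian density, there is no intermediate random walk whose
parameters must be matched and whose Green function must be estimated. Trees and
animals need neither a change of variable nor a bootstrap of their own.

Several ideas are borrowed. The bootstrap goes back to Slade \cite{Slad87}, and its
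use with a pointwise bound to \cite{HHS03}. Section~\ref{sec-le} is the
inclusion-exclusion expansion of \cite{HS90a,MS93}, arranged so that one identity
serves all four models. The bounds of Section~\ref{sec-diag}, and their proof by
induction along a ladder, are due to \cite{HHS03}; we give a shorter derivation.
Proposition~\ref{prop-conv} is a scaled variant of the convolution bounds in that
paper. The closest precursor of Proposition~\ref{prop-llt} is Hara's proof of his
Gaussian lemma \cite[Section~2]{Hara08}. He gains powers of $|x|$ for a
continuous-time kernel by differentiating in $k$, carrying along powers of
$\nabla\hat J$, and treating higher derivatives as convolutions. What we add is the
one-step recursion \eqref{Prec}, and the observation that it can be subtracted from
the Hermite recursion \eqref{Qrec}. The induction then runs on the error itself, so
the rate $n^{-\theta/2}$ is not degraded, and it never requires more than two
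derivatives of $\hat J$.

\section{Proof of the main results}
\label{sec-main}

Here we deduce Theorem~\ref{thm-main} from
Propositions~\ref{prop-conv}--\ref{prop-llt}. We need two simple estimates.

\begin{lemma}
For large $L$ and $k\in[-\pi,\pi]^d$,
\begin{equation}
\label{Dhat}
 |\hat D(k)|\le1-c(L^2|k|^2\wedge1).
\end{equation}
For $\ell\ge1$ and $0\le s\le2$,
\begin{equation}
\label{nsum}
 \sum_{n\ge1}n^{-s/2}\,\omega_{\ell\sqrt n,\,d+1}\le C\,\omega_{\ell,\,d-2+s}.
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is positive at some point of continuity, $D\ge c'u$, where $u$ is the
uniform distribution on a lattice cube with $m\asymp L$ sites per side, and $c'>0$
does not depend on $L$. Hence $|\hat D|\le1-c'(1-|\hat u|)$. Also
$|\hat u(k)|=\prod_i\rho(k_i)$, where $\rho(t)=|m^{-1}\sum_{j=1}^me^{ijt}|\le1$. For
$|t|\le\pi/m$ we have
$1-\rho(t)^2=m^{-2}\sum_{j,j'}[1-\cos((j-j')t)]\ge cm^2t^2$. For
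$\pi/m\le|t|\le\pi$ we have $\rho(t)\le(m\sin\frac\pi{2m})^{-1}\le2^{-1/2}$. This
proves \eqref{Dhat}.

For \eqref{nsum}, let $X=\br{x/\ell}$. The $n$th term equals
$\ell^{-d}n^{(1-s)/2}(\sqrt n+|x|/\ell)^{-d-1}$, so the sum is at most
\[
 \ell^{-d}\Big[X^{-d-1}\sum_{n\le X^2}n^{(1-s)/2}+\sum_{n>X^2}n^{-(d+s)/2}\Big]
 \le C\ell^{-d}X^{2-d-s}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop-boot}
There is a constant $K_0$ such that $H_p\le K_0\,\omega_{L,d-2}$ for all large $L$
and all $p<p_c$.
\end{prop}

\begin{proof}
Let $f(p)=\sup_xH_p(x)/\omega_{L,d-2}(x)$, so that $f(0)=0$. By (F1) and (F2), the
ratio is continuous in $p$ and tends to zero as $|x|\to\infty$, uniformly on compact
subsets of $[0,p_c)$. Thus $f$ is continuous on $[0,p_c)$. We will find $K_0$ such
that, for every $K$ and all $L$ that are large depending on $K$,
\begin{equation}
\label{improve}
 f(p)\le K\quad\Longrightarrow\quad f(p)\le K_0\qquad(0<p<p_c).
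\end{equation}
With $K=2K_0$, this shows that $f$ omits the interval $(K_0,2K_0]$, and the
proposition follows.

Suppose that $f(p)\le K$, and write $O_K$ when constants may depend on $K$. Since
$U_p(0)\ge1$, we have $q\le H_p\le KL^{-d}$. Since $q$ equals either $pD$ or
$pD(1+q)$, it follows that $q=pD[1+O_K(L^{-d})]$. Take $\psi$ from
Proposition~\ref{prop-lace}, so that $\hat\psi(0)=U_p(0)[1+O_K(L^{-2})]$, and define
\begin{equation}
\label{Jdef}
 \mu=\hat q(0)\hat\psi(0),\qquad
 J=\frac q{\hat q(0)}*\frac\psi{\hat\psi(0)},\qquad \ell^2=\sum_xx_1^2J(x).
\end{equation}
The first factor of $J$ is $D[1+O_K(L^{-d})]$, and the second is
$\delta+O_K(L^{-2})\omega_{1,d+2+\epsilon}$. As $D\le C\omega_{L,d+2+\epsilon}$,
Proposition~\ref{prop-conv}(i) gives
\begin{equation}
\label{JD}
 |J-D|\le O_K(L^{-2})\,\omega_{L,d+2+\epsilon},\qquad\text{and hence}\qquad
 d\ell^2=\sigma^2+O_K(1).
\end{equation}
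The function $J-D$ is symmetric and sums to zero, so
\[
 |\hat J(k)-\hat D(k)|\le\sum_x|J(x)-D(x)|\,[1-\cos(k\cdot x)]
 \le O_K(L^{-2})(L^2|k|^2\wedge1).
\]
Now take $L$ large, depending on $K$. By \eqref{Dhat} and the last two displays,
$\ell\asymp L$ and \eqref{Jhyp} holds, with constants that do \emph{not} depend on
$K$.

Convolution of \eqref{lace} with $q$ gives $H_p=\mu J+\mu J*H_p$. Summing over $\Zd$,
we obtain
\begin{equation}
\label{mu}
 \mu=\frac{\hat H_p(0)}{1+\hat H_p(0)}\in(0,1).
\end{equation}
Since $|\hat J|\le1$, we have $\hat H_p=\sum_{n\ge1}\mu^n\hat J^n$ with uniform
convergence, and therefore
\begin{equation}
\label{series}
 H_p=\sum_{n\ge1}\mu^nJ^{*n}.
\end{equation}
Proposition~\ref{prop-llt} implies that $|J^{*n}|\le C\omega_{\ell\sqrt n,d+1}$. By
\eqref{nsum} with $s=0$, we conclude that $H_p\le K_0\,\omega_{L,d-2}$, with $K_0$
independent of $K$. This is \eqref{improve}.
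\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For large $L$, Proposition~\ref{prop-lace} and everything in the preceding proof now
apply with $K=K_0$, for all $p\in(0,p_c)$. By (F1), \eqref{Ubd} extends to $p_c$. This
bounds $U_{p_c}(0)$. It also gives \eqref{main} for $0<|x|<L$, for any $A\asymp1$, so
we may assume that $|x|\ge L$.

We have $|\psi|\le C\omega_{1,d+2+\epsilon}$. By \eqref{llt} and
Proposition~\ref{prop-conv}(i)--(ii), with $r=1$ and $R=\ell\sqrt n$,
\[
 |\psi*J^{*n}-\hat\psi(0)\varphi_n|
 \le|\psi|*|J^{*n}-\varphi_n|+|\psi*\varphi_n-\hat\psi(0)\varphi_n|
 \le Cn^{-\theta/2}\omega_{\ell\sqrt n,d+1}.
\]
We insert \eqref{series} into \eqref{lace} and use \eqref{nsum} with $s=\theta$. Since
$|\psi(x)|\le C|x|^{-d}\le CL^{\theta-2}|x|^{2-d-\theta}$, the result is
\begin{equation}
\label{subcrit}
 U_p(x)=\hat\psi(0)\sum_{n\ge1}\mu^n\varphi_n(x)+O(L^{\theta-2}|x|^{2-d-\theta}),
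\end{equation}
uniformly in $p<p_c$.

Let $p\uparrow p_c$ along a sequence on which the numbers $\hat\psi(0)$ and $\ell$
converge, and use the same symbols for their limits. Since
$\hat H_p(0)\ge p\chi(p)$, (F3) and \eqref{mu} give $\mu\to1$. By (F1) and dominated
convergence, \eqref{subcrit} holds at $p_c$ with $\mu=1$. Also
$\mu=pU_p(0)[1+O(L^{-2})]$ by \eqref{Jdef}, so $p_cU_{p_c}(0)=1+O(L^{-2})$.

Finally, $t\mapsto\varphi_t(x)$ is unimodal, with maximum $C|x|^{-d}$. Its sum and
its integral differ by at most its total variation, so
\[
 \sum_{n\ge1}\varphi_n(x)=\int_0^\infty\varphi_t(x)\,dt+O(|x|^{-d})
 =\frac{a_d}{d\ell^2|x|^{d-2}}+O(|x|^{-d}).
\]
This proves \eqref{main} with $A=\hat\psi(0)\sigma^2/(d\ell^2)$, which equals
$U_{p_c}(0)[1+O(L^{-2})]$ by \eqref{JD}.
\end{proof}

\section{The lace expansion}
\label{sec-le}

In this section and the next, $p\in(0,p_c)$ is fixed and omitted from the notation.
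For percolation, let $W(T)$ be the probability that the bonds of the animal $T$ are
occupied and that all other bonds with an endpoint in $T$ are vacant. Clusters are
almost surely finite, so \eqref{Udef} now holds for all four models. The weight of a
set of animals is the sum of the weights of its members.

\subsection{Inclusion-exclusion}

A bond of $T\in\Ccal(v,x)$ is \emph{pivotal} if deleting it separates $v$ from $x$.
All paths from $v$ to $x$ in $T$ cross the pivotal bonds in the same order and
direction, say $(u_1,v_1),\dots,(u_j,v_j)$, where $j\ge0$. Let $T_i\in\Ccal(v,u_i)$
be the component of $v$ after deletion of the $i$th pivotal bond. We call
$T_1,\dots,T_j$ the \emph{initial segments} of $T$. The initial segments of $T_i$ are
then $T_1,\dots,T_{i-1}$.

\begin{defn}
Let $B$ be an animal. For percolation, $T\in\Ccal(v,x)$ is \emph{blocked} by $B$ if
every path from $v$ to $x$ in $T$ contains a site of $B$. For the other models, $T$
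is blocked by $B$ if $T$ contains a site of $B$. Let $U^B(v,x)$ be the weight of the
unblocked members of $\Ccal(v,x)$. Let $\Ecal(v,x;B)$ be the set of blocked members
of $\Ccal(v,x)$ that have no blocked initial segment.
\end{defn}

In every model, $U^B(v,x)=0$ if $v\in B$, and $T$ is blocked whenever one of its
initial segments is blocked.

\begin{lemma}
\label{lem-ie}
For all four models,
\[
 U(x-v)-U^B(v,x)=W(\Ecal(v,x;B))
 +\sum_{u,v'}\ \sum_{T\in\Ecal(v,u;B)}W(T)\,q(v'-u)\,U^T(v',x).
\]
\end{lemma}

\begin{proof}
The left side is the weight of the blocked members of $\Ccal(v,x)$. If such a member
is not in $\Ecal(v,x;B)$, we cut it at the pivotal bond $(u,v')$ that follows its
first blocked initial segment. This is a bijection onto the triples consisting of a
directed bond $(u,v')$, a member $T$ of $\Ecal(v,u;B)$, and a member $T'$ of
$\Ccal(v',x)$ having no site in common with $T$. It therefore suffices to check that,
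for a bond $(u,v')$ with $v'\notin T$,
\[
 \sum_{T'}W(T\cup\{u,v'\}\cup T')=W(T)\,q(v'-u)\,U^T(v',x).
\]
For walks, trees and animals, this holds because $W$ is a product over bonds. For
percolation, the left side is the probability of the intersection of two events. The
first is that the occupied bonds with an endpoint in $T$ are exactly $\{u,v'\}$ and
the bonds of $T$; it has probability $W(T)q(v'-u)$. The second is that an occupied
path avoiding the sites of $T$ joins $v'$ to $x$; it has probability $U^T(v',x)$. The
two events depend on disjoint sets of bonds.
\end{proof}

To iterate the lemma, we define measures $m_N$ on pairs consisting of a site and an
animal. Let $m_0$ be the unit mass at $(0,\{0\})$, and let
\begin{align*}
 m_{N+1}(v',T)&=\sum_{v,B,u}m_N(v,B)\,\ind[T\in\Ecal(v,u;B)]\,W(T)\,q(v'-u),\\
 \pi_N(x)&=\sum_{v,B}m_N(v,B)\,W(\Ecal(v,x;B)),\\
 R_N(x)&=\sum_{v,B}m_N(v,B)\,[U(x-v)-U^B(v,x)].
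\end{align*}
These sums are finite, since $m_N$ has mass at most $(\hat q(0)\chi)^N$. The functions
$\pi_N$ are symmetric, $R_0=U$, and $\sum_Tm_{N+1}(\cdot,T)=\pi_N*q$. Summing
Lemma~\ref{lem-ie} against $m_N$, and writing $U^T=U-(U-U^T)$, we obtain
\[
 R_N=\pi_N+\pi_N*H-R_{N+1},\qquad 0\le R_{N+1}\le\pi_N*H .
\]
If $\sum_N\sum_x\pi_N(x)<\infty$, then $R_N\to0$, and hence
\begin{equation}
\label{expansion}
 U=\psi+\psi*H\qquad\text{with}\qquad\psi=\sum_{N\ge0}(-1)^N\pi_N .
\end{equation}

\subsection{Disjoint paths}

Part (a) of the next lemma is the BK inequality \cite{Grim99} in the case of
percolation, and is \cite[Lemma~2.1]{HS90b} in the case of animals.

\begin{lemma}
\label{lem-BK}
(a) For trees, animals and percolation, the members of $\Ccal(x_1,y_1)$ that contain
bond-disjoint paths from $x_i$ to $y_i$, $1\le i\le n$, have total weight at most
$\prod_iU(y_i-x_i)$.

\noindent
(b) For all four models, $U(x)\le U(0)H(x)$ for $x\ne0$, and $U(0)\le e^{pU(0)}$.
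\end{lemma}

\begin{proof}
For self-avoiding walk and percolation, $U(0)=1$, and (b) follows by summing over the
first bond of a path from $0$ to $x$. It remains to treat trees and animals.

Suppose that we are given bond-disjoint connected subgraphs of a finite graph, at
least one in each component. By repeatedly adding an unused bond to a subgraph that
it touches, we can enlarge them to bond-disjoint connected subgraphs whose union is
the whole graph. The enlarged subgraphs determine the graph, and the product of their
weights is its weight.

Applied to the given paths, this proves (a). Next, let $T\in\Ccal(0,x)$ with $x\ne0$.
We delete the first bond $\{0,v\}$ of a path from $0$ to $x$, and enlarge the site
$0$ and the rest of the path. This gives $U(x)\le U(0)\sum_vpD(v)U(x-v)$. Finally,
let $T\in\Ccal(0,0)$, and let $S$ be the set of neighbours of $0$ in $T$. We delete
$0$ and its bonds, and enlarge the single sites of $S$. This gives
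$U(0)\le\sum_S\prod_{v\in S}pD(v)U(0)\le e^{pU(0)}$.
\end{proof}

\section{Lace expansion diagrams}
\label{sec-diag}

This section proves Proposition~\ref{prop-lace}. We assume that
$H\le K\omega_{L,d-2}$, allow constants to depend on $K$, and put $\beta=L^{-2}$.
Summing $U(0)pD\le H\le KL^{-d}$ over the support of $D$ gives $pU(0)\le3^dK$. Also
$\omega_{L,d-2}\le\beta g$. Lemma~\ref{lem-BK}(b) now yields \eqref{Ubd}, and in
particular
\begin{equation}
\label{lines}
 U\le Cg,\qquad H\le C\beta g .
\end{equation}

The set $\Ecal(0,x;\{0\})$ consists of the members of $\Ccal(0,x)$ without pivotal
bonds, so $\pi_0(0)=U(0)$. Let $x\ne0$. For self-avoiding walk, $\pi_0(x)=0$. For the
other models, Menger's theorem provides two bond-disjoint paths from $0$ to $x$, so
$\pi_0(x)\le U(x)^2\le C\beta^2\br x^{4-2d}$, and $2d-4\ge d+2+\epsilon$. In view of
\eqref{expansion}, Proposition~\ref{prop-lace} will follow once we prove that
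\begin{equation}
\label{piN}
 \pi_N(x)\le C(C\beta)^N\br x^{-(d+2+\epsilon)}\qquad(N\ge1).
\end{equation}

For this purpose, we introduce
\begin{align*}
 F_N(s,w)&=\sum_{v,B}m_N(v,B)\,U(s-v)\,\ind[w\in B],\\
 X_N(u,y)&=\sum_{v,B}m_N(v,B)\,W(\{T\in\Ecal(v,u;B):y\in T\}).
\end{align*}
By the definition of $m_N$,
\begin{equation}
\label{Frec}
 F_0(s,w)=U(s)\delta(w),\qquad F_{N+1}(x,y)=\sum_uX_N(u,y)H(x-u).
\end{equation}
In each model we bound $\pi_N$ and $X_N$ in terms of $F_N$, and then exhibit a bound
that \eqref{Frec} reproduces with an additional factor $C\beta$.

\subsection{Self-avoiding walk diagrams}

If $\Ecal(v,u;B)$ is nonempty, then $u\in B$. Cutting the path at $y$, we obtain
\[
 \pi_N(x)\le F_N(x,x),\qquad X_N(u,y)\le F_N(y,u)U(u-y).
\]
Since $d>4$, Proposition~\ref{prop-conv}(i) gives $g^2*g^2\le Cg^2$. Suppose that
$F_N(s,w)\le\kappa g(s)g(w)^2$, which holds for $N=0$ with $\kappa=C$. Using the
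Cauchy--Schwarz inequality as in \cite{BHK18}, we get
\[
 F_{N+1}(x,y)\le C\beta\kappa\,g(y)\sum_u[g(u)g(y-u)]\,[g(u)g(x-u)]
 \le C\beta\kappa\,g(x)g(y)^2 .
\]
Hence $\pi_N\le C(C\beta)^Ng^3$. This is \eqref{piN}, because $3(d-2)=d+2+\epsilon$.

\subsection{The diagram lemma}

For the other models we use the following version of \cite[Lemma~4.1]{HHS03}, which
removes one rung from a ladder.

\begin{lemma}
\label{lem-ladder}
Let $\nu\in\{0,2\}$, $d>6+\nu$, and
$\lambda_\nu(s,t)=g(s)g(t)(\br s+\br t)^\nu$. Then
\[
 \sum_{s,t}\lambda_\nu(s,t)\,g(s-t)\,\lambda_\nu(x-s,y-t)\le C\lambda_\nu(x,y).
\]
\end{lemma}

\begin{proof}
Let $s_-\le s_+$ be the numbers $\br s,\br{x-s}$ in increasing order, and let
$t_-\le t_+$ be the numbers $\br t,\br{y-t}$. Both $\br s+\br t$ and
$\br{x-s}+\br{y-t}$ are at most $s_++t_+$. One of them is also at most
$2(s_-+\br{s-t}+t_-)$: the first if $\br s=s_-$ or $\br t=t_-$, and the second
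otherwise. The summand is therefore at most
\[
 C\big[(s_+t_+)^{2-d}(s_++t_+)^\nu\big]\,
 \big[(s_-\br{s-t}t_-)^{2-d}(s_-^\nu+\br{s-t}^\nu+t_-^\nu)\big].
\]
The first bracket is decreasing in $s_+$ and in $t_+$. As $s_+\ge\frac12\br x$ and
$t_+\ge\frac12\br y$, it is at most $C\lambda_\nu(x,y)$. The sum of the second bracket
over $s,t$ is at most $12\sup(g*g*\br{\cdot}^{2+\nu-d})$. By
Proposition~\ref{prop-conv}(iii), this is bounded by
\[
 C\sup_w\sum_z\br z^{4-d}\br{w-z}^{2+\nu-d}\le2C\sum_z\br z^{6+\nu-2d}<\infty.
 \qedhere
\]
\end{proof}

In the next two subsections, $T\in\Ecal(v,u;B)$ is decomposed as follows. Let $t$ be
the second endpoint of its last pivotal bond, and let the \emph{last bead} be the
component of $u$ after that bond is deleted. If there is no pivotal bond, then $t=v$
and the last bead is $T$. No bond separates $t$ from $u$, so by Menger's theorem the
last bead contains bond-disjoint paths $\eta_1,\eta_2$ from $t$ to $u$; these are
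single sites if $t=u$. There is also a path $\eta_0$ from $v$ to $t$ that meets the
last bead only at $t$. Since no initial segment is blocked, we may choose $\eta_0$ to
avoid $B$, except possibly at $t$.

\subsection{Lattice tree and lattice animal diagrams}

Here the last bead contains a site $w\in B$. We follow a path in the bead from $w$
until it first meets $\eta_1\cup\eta_2$, say in $\eta_2$, and continue along $\eta_2$
to $u$. This path from $w$ to $u$ shares no bond with the path $\eta_0\cup\eta_1$ from
$v$ to $u$. If $y\in T$, we also follow a path from $y$ until it first meets one of
these two paths, at a site $z$. With $\bar F_N(s,t)=\sum_wF_N(s,w)U(t-w)$,
Lemma~\ref{lem-BK}(a) gives
\[
 \pi_N(x)\le\bar F_N(x,x),\qquad
 X_N(u,y)\le\sum_z[\bar F_N(z,u)+\bar F_N(u,z)]\,U(u-z)U(y-z).
\]
Hence, by \eqref{Frec},
\[
 \bar F_{N+1}(x,y)\le\sum_{u,z}[\bar F_N(z,u)+\bar F_N(u,z)]\,U(u-z)\,H(x-u)\,(U*U)(y-z).
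\]
By \eqref{lines} and Proposition~\ref{prop-conv}(iii), the product of the last two
factors is at most $C\beta\lambda_2(x-u,y-z)$. Since $d>8$, Lemma~\ref{lem-ladder}
shows that $\bar F_N\le\kappa\lambda_2$ implies
$\bar F_{N+1}\le C\beta\kappa\lambda_2$. Also
$\bar F_0(s,t)=U(s)U(t)\le C\lambda_2(s,t)$. Therefore
$\pi_N(x)\le C(C\beta)^N\br x^{6-2d}$. This is \eqref{piN}, because
$2d-6=d+2+\epsilon$.

\subsection{Percolation diagrams}

Here both $\eta_0\cup\eta_1$ and $\eta_0\cup\eta_2$ meet $B$, so both $\eta_1$ and
$\eta_2$ do. Cutting $\eta_2$ at a site $w\in B$, and applying
Lemma~\ref{lem-BK}(a), we obtain
\begin{equation}
\label{piperc}
 \pi_N(x)\le\sum_{t,w}F_N(t,w)\,U(t-w)\,U(x-t)\,U(x-w).
\end{equation}
If $y\in T$, we follow a path from $y$ until it first meets
$\eta_0\cup\eta_1\cup\eta_2$, at a site $z$. After exchanging $\eta_1$ and $\eta_2$ if
necessary, $z$ lies on $\eta_0$ or on $\eta_1$. We then choose $w\in B$ on $\eta_2$.
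The two cases give
\begin{align*}
 X_N(u,y)\le\sum_{z,t,w}&\big[F_N(z,w)U(t-z)U(u-t)+F_N(t,w)U(z-t)U(u-z)\big]\\
 &\times U(w-t)U(u-w)U(y-z).
\end{align*}
Suppose that $F_N(s,w)\le\kappa g(s)g(w)$, which holds for $N=0$ with $\kappa=C$. By
\eqref{lines} and \eqref{Frec}, $F_{N+1}(x,y)\le C\beta\kappa(S_1+S_2)$, where
\begin{align*}
 S_1&=\sum_{z,w}g(z)g(w)g(y-z)
   \Big[\sum_{t,u}g(t-w)g(u-w)g(t-u)g(z-t)g(x-u)\Big],\\
 S_2&=\sum_{z,u}g(z-u)g(y-z)g(x-u)
   \Big[\sum_{t,w}g(t)g(w)g(t-w)g(z-t)g(u-w)\Big].
\end{align*}
Since $d>6$, Lemma~\ref{lem-ladder} applies with $\nu=0$. It bounds the first bracket
by $Cg(z-w)g(x-w)$ and the second by $Cg(z)g(u)$. A further application then bounds
each of $S_1$ and $S_2$ by $Cg(x)g(y)$. Thus $F_N\le C(C\beta)^N\lambda_0$, and a last
application, to \eqref{piperc}, gives $\pi_N\le C(C\beta)^Ng^2$. This is \eqref{piN},
because $2d-4=d+2+\epsilon$. The proof of Proposition~\ref{prop-lace} is complete.
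\qed

\section{Convolution bounds}
\label{sec-conv}

The value of $\theta$ is dictated by the bound
\begin{equation}
\label{moment}
 \sum_y\omega_{r,d+\epsilon}(y)\Big(\frac{|y|^2}{R^2}\wedge1\Big)
 \le C\Big(\frac rR\Big)^\theta\qquad(1\le r\le R).
\end{equation}
To verify it, note that the ranges $|y|\le r$, $r<|y|\le R$ and $|y|>R$ contribute at
most constant multiples of $(r/R)^2$,
$r^\epsilon R^{-2}\int_r^{2R}s^{1-\epsilon}\,ds$ and $(r/R)^\epsilon$, respectively.

\begin{proof}[Proof of Proposition~\ref{prop-conv}]
(i) In $\sum_y\omega_{r,a}(y)\omega_{R,b}(x-y)$, the terms with
$\br{(x-y)/R}\ge\frac12\br{x/R}$ contribute at most
$2^b\omega_{R,b}(x)\sum_y\omega_{r,a}(y)$. In the remaining terms
$|y|/R>\frac12\br{x/R}$, so
\[
 \omega_{r,a}(y)\le R^{a-d}|y|^{-a}\le2^aR^{-d}\br{x/R}^{-a}
 \le2^a\omega_{R,b}(x)\br{(x-y)/R}^{b-a}.
\]
These terms therefore contribute at most $2^a\omega_{R,b}(x)\sum_y\omega_{R,a}(x-y)$.

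(ii) Write $f=f_1+f_2$, where $f_1(y)=f(y)\ind[|y|\le R]$. Since $f_1$ is even,
\[
 (f_1*\Phi_R)(x)-\hat f_1(0)\Phi_R(x)
 =\frac12\sum_yf_1(y)\,[\Phi_R(x+y)+\Phi_R(x-y)-2\Phi_R(x)].
\]
For $|y|\le R$, Taylor's theorem bounds the bracket by
$C|y|^2R^{-2}\omega_{R,a}(x)$ in absolute value, and \eqref{moment} gives the required
estimate. Next, $|f_2|\le2^a(r/R)^{a-d}\omega_{R,a}$, with $a-d\ge\theta$, and
$|\Phi_R|\le C\omega_{R,a}$. By (i), both $|f_2*\Phi_R|$ and $|\hat f_2(0)\Phi_R|$ are
at most $C(r/R)^\theta\omega_{R,a}$.

(iii) By symmetry, it suffices to sum $g(y)g(x-y)$ over $|y|\le|x-y|$. In this range
$\br{x-y}\ge\frac12(\br x\vee\br y)$, so the sum is at most
$Cg(x)\sum_{|y|\le|x|}g(y)+C\sum_{|y|>|x|}g(y)^2$. Since $d>4$, this is at most
$C\br x^{4-d}$.
\end{proof}

\section{The main error estimate}
\label{sec-llt}

It remains to prove Proposition~\ref{prop-llt}. Constants in this section depend only
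on $d,\epsilon,\theta,C_0,c_0$ and on the multi-index $\gamma$ introduced below. For
$1\le i,j\le d$, let
\[
 V_i(x)=\frac{x_i}\ell J(x),\qquad M_{ij}(x)=\frac{x_ix_j}{\ell^2}J(x).
\]
The function $M_{ij}$ is even, and by \eqref{Jhyp} and symmetry,
\begin{equation}
\label{VM}
 |V_i|\le C_0\,\omega_{\ell,d+1},\qquad |M_{ij}|\le C_0\,\omega_{\ell,d+\epsilon},
 \qquad\hat M_{ij}(0)=\delta_{ij}.
\end{equation}
On large scales, convolution with $V_i$ resembles the operator $-\ell\partial_i$. For
a multi-index $\gamma$ of order $|\gamma|=\sum_i\gamma_i$, we therefore compare
\[
 P_{n,\gamma}=J^{*n}*V_1^{*\gamma_1}*\cdots*V_d^{*\gamma_d}
 \qquad\text{and}\qquad Q_{t,\gamma}=(-\ell\partial)^\gamma\varphi_t .
\]
By scaling,
\begin{equation}
\label{Qscale}
 Q_{t,\gamma}=t^{-|\gamma|/2}\,\Phi_{\ell\sqrt t},
\end{equation}
where $\Phi$ is a Schwartz function that depends only on $\gamma$ and $d$.

Let $E_{n,\gamma}=P_{n,\gamma}-Q_{n,\gamma}$, as a function on $\Zd$. We prove by
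induction on $b=0,1,\dots,d+1$ that
\begin{equation}
\label{claim}
 |E_{n,\gamma}|\le Cn^{-(|\gamma|+\theta)/2}\,\omega_{\ell\sqrt n,\,b}
 \qquad\text{for all $\gamma$ and all $n\ge1$}.
\end{equation}
Proposition~\ref{prop-llt} is the case $\gamma=0$, $b=d+1$. For $n=1$, both
$|P_{1,\gamma}|$ and $|Q_{1,\gamma}|$ are at most $C\omega_{\ell,d+1}$, by \eqref{VM},
Proposition~\ref{prop-conv}(i) and \eqref{Qscale}. So \eqref{claim} holds for $n=1$
and every $b\le d+1$, and from now on we take $n\ge2$.

\subsection{Proof of the uniform bound}

The case $b=0$ is the usual Fourier proof of a local limit theorem. With
$\xi=\ell k$,
\[
 P_{n,\gamma}(x)=\int_{[-\pi,\pi]^d}\hat J^n\prod_j\hat V_j^{\gamma_j}\,
 e^{-ik\cdot x}\frac{d^dk}{(2\pi)^d},\qquad
 Q_{n,\gamma}(x)=\int_{\Rd}e^{-n|\xi|^2/2}(i\xi)^\gamma
 e^{-ik\cdot x}\frac{d^dk}{(2\pi)^d}.
\]

Let $|\xi|\le1$. We use the inequalities
$|\cos s-1+\frac12s^2|\le s^2(s^2\wedge1)$ and $|\sin s-s|\le2|s|(s^2\wedge1)$ with
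$s=k\cdot x$, and then \eqref{moment} with $r=\ell$ and $R=1/|k|$. This gives
\[
 \hat J(k)=e^{-|\xi|^2/2}+O(|\xi|^{2+\theta}),\qquad
 \hat V_j(k)=i\xi_j+O(|\xi|^{1+\theta}).
\]
Both $|\hat J(k)|$ and $e^{-|\xi|^2/2}$ are at most $e^{-c_0|\xi|^2}$. Replacing one
factor at a time, we see that the two integrands differ by at most
\[
 C(1+n|\xi|^2)\,|\xi|^{|\gamma|+\theta}\,e^{-c_0(n-1)|\xi|^2}.
\]
The integral of this over $k$ is at most $C\ell^{-d}n^{-(d+|\gamma|+\theta)/2}$.

For $|\xi|>1$, the first integrand is at most $C(1-c_0)^{n-2}|\hat J|^2$ in absolute
value. By Parseval's identity and $\sum_xJ(x)^2\le C\ell^{-d}$, it contributes at most
$C\ell^{-d}e^{-cn}$. The second integrand has a Gaussian tail, whose contribution
obeys the same bound. This proves \eqref{claim} for $b=0$.

\subsection{Proof of Proposition~\ref{prop-llt}}

Multiplication by $x_i$ obeys the Leibniz rule
$x_i(f_1*f_2)=(x_if_1)*f_2+f_1*(x_if_2)$. Let $e_i$ be the $i$th unit multi-index.
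Then, omitting terms whose coefficient is zero,
\begin{equation}
\label{Prec}
 \frac{x_i}\ell P_{n,\gamma}=nP_{n-1,\gamma+e_i}+\sum_j\gamma_jM_{ij}*P_{n,\gamma-e_j}.
\end{equation}
On the Gaussian side, we apply $(-\ell\partial)^\gamma$ to the identity
$(x_i/\ell)\varphi_n=-n\ell\partial_i\varphi_n$, and obtain the Hermite recursion
\begin{equation}
\label{Qrec}
 \frac{x_i}\ell Q_{n,\gamma}=nQ_{n,\gamma+e_i}+\gamma_iQ_{n,\gamma-e_i}.
\end{equation}
Subtraction gives
\begin{align}
\label{Erec}
 \frac{x_i}\ell E_{n,\gamma}
 &=nE_{n-1,\gamma+e_i}+\sum_j\gamma_jM_{ij}*E_{n,\gamma-e_j}\notag\\
 &\quad+n\big(Q_{n-1,\gamma+e_i}-Q_{n,\gamma+e_i}\big)
 +\sum_j\gamma_j\big(M_{ij}*Q_{n,\gamma-e_j}-\delta_{ij}Q_{n,\gamma-e_j}\big).
\end{align}

Assume \eqref{claim} for some $b\le d$. We check that each of the four terms on the
right of \eqref{Erec} is bounded in absolute value by
\begin{equation}
\label{target}
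 C\sqrt n\;n^{-(|\gamma|+\theta)/2}\,\omega_{\ell\sqrt n,\,b}.
\end{equation}
Note that $\omega_{\ell\sqrt t,b}\asymp\omega_{\ell\sqrt n,b}$ for $t\in[n-1,n]$,
because $n\ge2$.
\begin{enumerate}
\item For the first term, \eqref{target} is the induction hypothesis for $\gamma+e_i$.
\item For the second term, we use the induction hypothesis for $\gamma-e_j$, together
with \eqref{VM} and Proposition~\ref{prop-conv}(i). Here $r=\ell$, $R=\ell\sqrt n$ and
$a=d+\epsilon\ge b$.
\item For the third term, we integrate the heat equation
$\partial_tQ_{t,\gamma+e_i}=\frac12\sum_jQ_{t,\gamma+e_i+2e_j}$ over $[n-1,n]$. By
\eqref{Qscale}, this gives the bound $Cn\cdot n^{-(|\gamma|+3)/2}\omega_{\ell\sqrt n,b}$,
which suffices because $\theta\le2$.
\item For the fourth term, we use \eqref{VM}, \eqref{Qscale} and
Proposition~\ref{prop-conv}(ii), with the same $r,R,a$ as for the second term. This
gives the bound $Cn^{-(|\gamma|-1)/2}n^{-\theta/2}\omega_{\ell\sqrt n,d+\epsilon}$.
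\end{enumerate}
It follows that
\[
 \Big\langle\frac x{\ell\sqrt n}\Big\rangle|E_{n,\gamma}(x)|
 \le|E_{n,\gamma}(x)|+\frac1{\sqrt n}\sum_i\Big|\frac{x_i}\ell E_{n,\gamma}(x)\Big|
 \le Cn^{-(|\gamma|+\theta)/2}\,\omega_{\ell\sqrt n,\,b}(x).
\]
This is \eqref{claim} with $b+1$ in place of $b$. The induction is complete, and with
it the proofs of Proposition~\ref{prop-llt} and Theorem~\ref{thm-main}.
\qed

\end{document}
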